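\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm C}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\vC}{\vec{\C}}
\newcommand{\vX}{\vec{\X}}
\newcommand{\Spl}{\mathrm S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\bC}{\mathbf C}
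\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}

\begin{document}
\title[Automorphisms fixing more than a quarter of the vertices]{On automorphisms of vertex-transitive graphs fixing more than a quarter of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite connected $4$-valent vertex- and edge-transitive graphs, and all finite connected $3$-valent vertex-transitive graphs, that have a non-identity automorphism fixing more than $1/4$ of the vertices. This lowers the threshold $1/3$ in two theorems of Poto\v{c}nik and Spiga, and solves their problem of finding the graphs with an automorphism fixing exactly $1/3$ of the vertices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{fixicity} of a graph, the largest number of vertices fixed by one of its non-identity automorphisms. Poto\v{c}nik and Spiga \cite{PS} proved that a connected $4$-valent vertex- and edge-transitive graph whose fixicity exceeds a third of its order is a Praeger--Xu graph or one of six sporadic graphs. They obtained a similar theorem for $3$-valent vertex-transitive graphs, and asked for the graphs with an automorphism fixing exactly a third of the vertices.

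Later work has gone in several directions. Lehner, Poto\v{c}nik and Spiga \cite{LPS} showed that the proportion of fixed vertices tends to $0$ for connected $2$-arc-transitive graphs of fixed valency. Barbieri, Grazian and Spiga \cite{BGS} proved the analogue of \cite{PS} for fixed edges, and Barbieri and Poto\v{c}nik \cite{BP} treated vertex-primitive digraphs; both classifications are at the threshold $1/3$. The related problem on the base size of cubic graphs was settled in \cite{BSS}. To our knowledge, the constant in \cite{PS} has not been improved.

We replace $1/3$ by $1/4$. A second infinite family appears in each valency, together with a few more sporadic graphs. All the graphs named below are defined in Sections~\ref{sub:spor}--\ref{sub:split}.

\begin{theorem}\label{thm:4}
A finite connected vertex- and edge-transitive $4$-valent graph has a non-identity automorphism fixing more than $1/4$ of the vertices if and only if it is isomorphic to one of the following:
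\begin{description}
\item[(i)] one of the graphs $\Psi_1,\ldots,\Psi_8$, which have at most $70$ vertices;
\item[(ii)] a Praeger--Xu graph $\C(r,s)$ with $r\ge3$ and $1\le s<3r/4$;
\item[(iii)] a graph $\X(r,s,k)$ with $r\ge 3$, $s\mid r$ and $0\le k<s/4$.
\end{description}
\end{theorem}

\begin{theorem}\label{thm:3}
A finite connected vertex-transitive $3$-valent graph has a non-identity automorphism fixing more than $1/4$ of the vertices if and only if it is isomorphic to one of the following:
\begin{description}
\item[(i)] one of the graphs $\Lambda_1,\ldots,\Lambda_{12}$, which have at most $36$ vertices;
\item[(ii)] $\Spl(\C(r,s))$ with $r\ge3$ and $1\le s<3r/4$;
\item[(iii)] $\Spl(\X(r,s,k))$ with $r\ge 3$, $s\mid r$ and $0\le k<s/4$.
\end{description}
\end{theorem}

The proofs also answer the question from \cite{PS} mentioned above.

\begin{corollary}\label{cor}
A finite connected vertex- and edge-transitive $4$-valent graph has an automorphism fixing exactly $1/3$ of the vertices if and only if it is $\Psi_8$, or $\C(r,s)$ with $3\mid r$ and $s\le 2r/3$, or $\X(r,s,0)$. A finite connected vertex-transitive $3$-valent graph has such an automorphism if and only if it is one of $\Lambda_2,\Lambda_7,\ldots,\Lambda_{12}$, or the split of a member of one of these two families.
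\end{corollary}

The classification of finite simple groups enters through the next result. Here $\bR(G)$ is the largest soluble normal subgroup of $G$.

\begin{theorem}\label{thm:syl}
Let $G$ be a finite group, $P$ a $2$-subgroup of $G$ and $g\in G$ an involution. If $|g^G\cap P|>\frac5{21}|g^G|$, then $g\in\bR(G)$.
\end{theorem}

The group $\PSL_2(7)$ shows that $5/21$ is best possible. The corresponding ingredient of \cite{PS} says that a proportion above $1/3$ forces $g\in\bO_2(G)$; see \cite{PS2}, and Gheri \cite{Gh1} for all primes. In \cite{Gh2}, Gheri bounds the same proportion for elements of order $3$ outside $\bR(G)$. We use no computer calculations, although some of the results we quote do.

At $1/4$ infinitely many graphs of other kinds appear. For a prime $p\ge5$, the direct product of an $8$-cycle and a $p$-cycle is connected and arc-transitive, and a reflection of the first factor fixes a quarter of its vertices. Its order is prime to $3$, so it is not an $\X(r,s,k)$. Each of its edges lies on two $4$-cycles, whereas in $\C(r,s)$ with $r\ge5$ this number is one or five.

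Barbieri, Grazian and Spiga \cite[Section 1]{BGS} conjectured that, in valency $4$, their bound $1/3$ on the proportion of fixed \emph{edges} can be lowered to $1/4$ at the cost of some more small exceptions. This is not so. For $s\ge5$ the graph $\X(r,s,0)$ has an automorphism fixing a proportion $(s-1)/(3s)>1/4$ of the edges (see Section~\ref{sub:fam}), and it is not a Praeger--Xu graph because it has no $4$-cycles.

\begin{problem}
Apart from finitely many graphs, are the $\C(r,s)$ and the $\X(r,s,k)$ the only connected $4$-valent vertex- and edge-transitive graphs in which a non-identity automorphism can fix more than $1/4$ of the edges?
\end{problem}

\subsection{Basic terminology and notation}
Graphs are finite and simple. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$, and $G_v^{[1]}$ for the kernel of $G_v$ on $\Gamma(v)$. The \emph{line digraph} of a digraph has the arcs as its vertices, with $(u,v)$ pointing to every $(v,w)$. The proportion of vertices fixed by $g$ is $\fpr(g)$. If $G$ is vertex-transitive and $g\in G$, double counting gives
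\[
\fpr(g)=|g^G\cap G_v|/|g^G|.
\]

\subsection{The sporadic graphs}\label{sub:spor}
The first six graphs of each valency are those of \cite{PS}, where automorphisms with $\fpr>1/3$ are exhibited. Thus $\Psi_1,\ldots,\Psi_6$ are $K_5$, $K_{5,5}-5K_2$, the bipartite complement of the Heawood graph, the incidence graph of $\mathrm{PG}(2,3)$, the Kneser graph on the $3$-subsets of a $7$-set, and the standard double cover of the latter. Two graphs are added.
\begin{itemize}
\item[$\Psi_7$] Take $\Sym(4)<\PSL_2(7)$, and let $h\in\PGL_2(7)\setminus\PSL_2(7)$ be the involution centralising its subgroup $\Sym(3)$. The group $G_0=\PGL_2(7)\times\{\pm1\}$ is generated by $(h,1)$ and $Y=\{(x,\mathrm{sgn}\,x):x\in\Sym(4)\}$. Let $\Psi_7$ be the corresponding coset graph on $Y\backslash G_0$. It is $4$-valent and $2$-arc-transitive, with $28$ vertices. A transposition of $Y$ has $21$ conjugates, six of them in $Y$, so its fixed-point ratio is $2/7$.
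\item[$\Psi_8$] The vertices are the $54$ vectors of $\ZZ_3^4$ with coordinate sum $0$ or $1$. A vector $x$ of sum $0$ is adjacent to the four vectors $x+e_i$. This graph is $2$-arc-transitive, and interchanging two coordinates fixes a third of it.
\end{itemize}

The graphs $\Lambda_1,\ldots,\Lambda_6$ are $K_4$, $K_{3,3}$, the cube, and the Petersen, Heawood and Desargues graphs. Each of the six added graphs has an automorphism with $\fpr=1/3$, as does $K_{3,3}$.
\begin{itemize}
\item $\Lambda_7$ is the Pappus graph, defined like $\Psi_8$ with three coordinates.
\item $\Lambda_8$ is the Tutte--Coxeter graph. A transposition of $\Sym(6)$ fixes $7+3$ of its $30$ vertices.
\item $\Lambda_9$ and $\Lambda_{10}$ are the triangular and hexagonal prisms. Here one takes a reflection.
\item $\Lambda_{11}$ is the truncation of $K_{3,3}$, in which every vertex is replaced by a triangle, and $\Lambda_{12}$ is its standard double cover. Here one takes a transposition of $K_{3,3}$.
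\end{itemize}

\subsection{The Praeger--Xu graphs and the graphs $\X(r,s,k)$}\label{sub:fam}
Let $r\ge3$. The digraph $\vC(r,1)$ has vertex set $\ZZ_r\times\ZZ_2$ and all arcs $(i,x)\to(i+1,y)$. Its $(s-1)$-th iterated line digraph is $\vC(r,s)$, with underlying graph $\C(r,s)$; see \cite{Pr,PX}. For $s<r$ this graph is connected and arc-transitive. The vertices of $\vC(r,s)$ are the $(s-1)$-arcs of $\vC(r,1)$, and they fall into $r$ \emph{levels} according to where they start. Let $\tau_i$ interchange $(i,0)$ and $(i,1)$. A product $\prod_{i\in J}\tau_i$ moves exactly the $(s-1)$-arcs meeting $J\times\ZZ_2$. Hence
\begin{equation}\label{eq:PX}
\text{for $J\neq\emptyset$, these products have fixed-point ratios }0,\ \tfrac1r,\ \ldots,\ \tfrac{r-s}r,
\end{equation}
and each of these values occurs.

Now let $s$ divide $r$. The digraph $\vX(r,s,0)$ has vertex set $\ZZ_r\times\ZZ_3^s$ and arcs
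\[
(i,u)\to(i+1,u\pm e_i),
\]
where the coordinates of $u$ are indexed by $\ZZ_s$. For $0\le k<s$, let $\vX(r,s,k)$ be its $k$-th iterated line digraph, and $\X(r,s,k)$ the underlying graph. This is a connected $4$-valent graph of order $2^k3^sr$. The graphs $\X(r,s,0)$ belong to a family of Gardiner and Praeger \cite{GP}, and $\X(r,1,0)$ is the graph $\mathrm{DW}_r$ of \cite{PS}.

The group $\Sym(3)^s$ acts coordinatewise on $\vX(r,s,0)$. Together with the map that adds $1$ to $i$ and shifts the coordinates, it generates a group transitive on $s$-arcs. The map $(i,(u_j)_j)\mapsto(-i,(u_{-1-j})_j)$ reverses the orientation. So $\X(r,s,k)$ is arc-transitive. A transposition in one factor of $\Sym(3)^s$ fixes a $k$-arc exactly when the corresponding coordinate does not change along it and has the right value. Its fixed-point ratio on $\X(r,s,k)$ is therefore $(s-k)/(3s)$.

\subsection{Split graphs}\label{sub:split}
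Following \cite{PSV}, replace each vertex $v$ of $\vC(r,s)$ or $\vX(r,s,k)$ by an edge $\{v_-,v_+\}$, and each arc $u\to v$ by an edge $\{u_+,v_-\}$. This gives the connected cubic graphs $\Spl(\C(r,s))$ and $\Spl(\X(r,s,k))$. They are vertex-transitive, because both digraphs are vertex-transitive and isomorphic to their reverses. An automorphism of the digraph has the same fixed-point ratio on the split graph. This completes the ``if'' parts of Theorems~\ref{thm:4} and~\ref{thm:3} and of Corollary~\ref{cor}.

\section{Proof of Theorem~\ref{thm:syl}}

For an involution $g\in G$, let $\lambda(G,g)$ be the maximum of $|g^G\cap P|/|g^G|$ over the $2$-subgroups $P$. If $g\in H\le G$, then $|g^G\cap P|/|g^G|$ is the average of $|g^H\cap P^x|/|g^H|$ over $x\in G$, so $\lambda(G,g)\le\lambda(H,g)$. Also $\lambda$ does not decrease on passing to a quotient in which $g$ survives. If $g$ normalises a group $Q$ of odd order, then $\lambda(Q\langle g\rangle,g)=1/|Q:\bC_Q(g)|$.

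Let $(G,g)$ be a counterexample with $|G|$ minimal, put $D=g^G$, and let $P$ be a Sylow $2$-subgroup. Since $5/21>1/5$, we have:
\begin{itemize}
\item[(A)] $D\cap H\subseteq\bR(H)$ for every proper subgroup $H$ of $G$;
\item[(B)] $|Q:\bC_Q(g)|\le3$ for every $g$-invariant section $Q$ of odd order.
\end{itemize}
By minimality $\bR(G)=1$, so $g$ fails to centralise some simple factor $T$ of the socle. If $T^g\ne T$, take $u\in T$ of prime order at least $5$; then $g$ inverts $u^{-1}u^g$, against (B). So $g$ normalises $T$, and by (A) the group $G=T\langle g\rangle$ is almost simple. Since $D$ lies in one coset of $T$, we also have
\begin{itemize}
\item[(C)] $|D|<5|T|_2$.
\end{itemize}
We treat $G_2(2)'$ as $\PSU_3(3)$ and $\PSp_4(3)$ as $\PSU_4(2)$. Any other group with two descriptions is treated in the first case that applies.

\medskip\noindent\textsc{Suppose $T=\PSL_2(q)$.}
If $g\in\PGL_2(q)$, then $g$ inverts cyclic subgroups of $T$ of both orders $(q\pm1)/\gcd(2,q-1)$. By (B), $q\in\{5,7\}$, and then $\lambda(G,g)$ is $1/5$, $5/21$ or $1/7$. Otherwise $q=q_0^2$ and $g$ is conjugate to a field automorphism. For even $q$, it inverts an element of order $q_0+1$. For odd $q$, its centraliser has index $q_0$ in an invariant subgroup of order $q$. So $q\in\{4,9\}$, $G$ is $\Sym(5)$ or $\Sym(6)$, and $\lambda(G,g)=1/5$. None of these values exceeds $5/21$.

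\medskip\noindent\textsc{Suppose $T=\Alt(n)$ with $n\ge7$.}
Then $g$ acts non-trivially on an invariant set $\Delta$ of size $5$ or $6$, and $\langle\Alt(\Delta),g\rangle$ violates (A).

\medskip\noindent\textsc{Suppose $T$ is of Lie type over $\mathbb F_q$, with $q$ even.}
The group $G$ is transitive on the chambers of the building of $T$, and $P$ fixes a chamber. So $g$ fixes more than $1/5$ of the chambers. The stabiliser of a proper irreducible residue induces an almost simple group on it, unless the residue is a panel of type $\PSL_2(2)$, $\PSU_3(2)$ or $\mathrm{Sz}(2)$. By (A), and by (B) for $\mathrm{Sz}(2)=5{:}4$,
\begin{equation}\label{eq:res}
\parbox{0.85\textwidth}{$g$ acts trivially on every $g$-invariant proper irreducible residue, other than a panel of type $\PSL_2(2)$ or $\PSU_3(2)$.}
\end{equation}
In rank $1$, an involution fixes one of $q^2+1$ chambers if $T=\mathrm{Sz}(q)$, and at most $q+1$ of $q^3+1$ chambers if $T=\PSU_3(q)$. So the rank is at least $2$.

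Assume that $g$ moves a type. Each panel of that type contains at most one fixed chamber, so $q=2$. Then $T$ is $\PSL_n(2)$ with $n\ge5$, $\Omega_{2n}^+(2)$ with $n\ge4$, $E_6(2)$ or $F_4(2)$. In each case the diagram has a proper connected invariant subdiagram on which $g$ acts non-trivially. The residue of this type through a fixed chamber contradicts \eqref{eq:res}.

So $g$ preserves types. By connectivity, some panel contains a fixed chamber and a moved one. In rank at least $3$ this panel lies in a proper irreducible residue of rank $2$, against \eqref{eq:res}. Hence the rank is $2$, $q=2$, and $T$ is one of $\PSU_5(2)$, $\PSU_4(2)$, ${}^3D_4(2)$, ${}^2F_4(2)'$. In $\PSU_5(2)$, an inner involution fixes a non-singular vector and an outer involution is conjugate to the standard field map. Either way $g$ normalises a subgroup $\mathrm{SU}_4(2)$ without centralising it, against (A).

In the other three cases the building is a generalised $n$-gon with $n\ge4$, three lines on each point and $m+1\ge5$ points on each line. A fixed line contains a fixed point, as $m+1$ is odd, so it is fixed pointwise by \eqref{eq:res}. Some fixed point $x$ lies on only one fixed line. If the fixed subgraph of the incidence graph had a cycle, it would contain an apartment, and so a vertex opposite $x$ with two fixed neighbours. Projection would then give $x$ two fixed neighbours. So the fixed subgraph is a forest. If there are $\ell$ fixed lines, there are thus more than $m\ell$ fixed points. These lie on more than $3m\ell-(m+1)\ell$ moved lines, since a moved line has at most one fixed point. So the proportion of fixed lines, which equals that of fixed chambers, is below $1/(2m)\le1/8$, a contradiction.

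\medskip\noindent\textsc{Suppose $T$ is of Lie type in odd characteristic $p$.}
As $T\not\cong\PSL_2(q)$, the prime $p$ divides $|\bC_T(g)|$ \cite[4.5.1, 4.9.1]{GLS}. Let $U\ne1$ be a maximal $g$-invariant $p$-subgroup of $T$, and put $M=\bN_G(U)$. Then $U=\bO_p(\bN_T(U))$. By the Borel--Tits theorem \cite[Section 3.1]{GLS}, $M\cap T$ is parabolic with unipotent radical $U$, and $\bC_G(U)\le U$. By (B), $|U:\bC_U(g)|=3$. So $p=3$ and $g$ inverts exactly three elements $1,y,y^{-1}$ of $U$, whence
\[
U=\langle y\rangle\times\bC_U(g).
\]
A Sylow $3$-subgroup $S$ of $T$ satisfies $\bZ(S)\le S'$, so $U$ is not a Sylow subgroup. By (B) and maximality, $g$ inverts no element of odd prime order in $M/U$. By Baer's theorem, $R=\langle g^M\rangle U$ is a $2$-group modulo $U$. Hence $g$ centralises every component of $M/U$, and by maximality there are none. Thus all the Lie factors of the Levi subgroup are $\SL_2(3)$ or $\PSL_2(3)$, and $T$ is defined over $\mathbb F_3$.

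The group $G_2(3)$ violates (C), as $|T|_2=64$ and its proper subgroups have index at least $351$. In all other cases $|\bZ(S)|=3$, so $U$ contains only one minimal normal subgroup of $M$. By coprime action, $[\bZ(U),R]$ and $\bC_{\bZ(U)}(R)$ intersect trivially. The first contains $y$ and the second contains $U'\cap\bZ(U)$. So $U$ is abelian.

The only parabolic subgroups with abelian radical and a Levi subgroup as above occur in $\PSp_4(3)$, which has been dealt with, in $\PSL_3(3)$ and in $\PSL_4(3)$. In $\PSL_3(3)$, $U$ is the natural module for $\SL_2(3)$. In $\PSL_4(3)$, it is the space of $2\times2$ matrices, with $\SL_2(3)$ acting on each side. In both cases $y$ is centralised by a $3$-element $z\in M\setminus U$. Then $gg^z$ centralises $y$ and $U/\langle y\rangle$, so it acts on $U$ as a $3$-element. It also lies in $R$, so it centralises $U$ and hence belongs to $U$. Thus $g$ normalises $U\langle z\rangle$, against maximality.

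\medskip\noindent\textsc{Suppose $T$ is sporadic.}
We use \cite{ATLAS}. Condition (C) excludes $M_{11}$, $M_{12}$, $J_1$, $J_3$, $J_4$, $O'N$, $Ly$, $Th$, $HN$, the Monster, the outer involutions of $He$, and all classes for $J_2$ but $2A$. That class meets a subgroup $\PSU_3(3)$, against (A). Each remaining $T$ has the two maximal subgroups $M_1,M_2$ of odd index shown below, and their classes are $G$-invariant.
\[
\begin{array}{l|ll||l|ll}
T&M_1&M_2&T&M_1&M_2\\ \hline
M_{22}&2^4{:}A_6&2^4{:}S_5&Co_1&2^{11}{:}M_{24}&2^{1+8}.O_8^+(2)\\
M_{23}&M_{22}&2^4{:}A_7&Co_2&2^{10}{:}M_{22}{:}2&2^{1+8}{:}S_6(2)\\
M_{24}&2^4{:}A_8&2^6{:}3.S_6&Co_3&2.S_6(2)&2^4.A_8\\
HS&4^3{:}L_3(2)&4.2^4{:}S_5&Fi_{22}&2^{10}{:}M_{22}&(2\times2^{1+8}){:}U_4(2){:}2\\
McL&U_4(3)&2.A_8&Fi_{23}&2.Fi_{22}&2^{11}.M_{23}\\
Suz&2^{1+6}.U_4(2)&2^{4+6}{:}3.A_6&Fi_{24}'&2^{11}.M_{24}&2^{1+12}.3.U_4(3).2\\
He&2^6{:}3.S_6&2^{1+6}.L_3(2)&B&2^{1+22}.Co_2&2^{9+16}.S_8(2)\\
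Ru&2^{3+8}{:}L_3(2)&2^{1+4+6}.S_5&&&
\end{array}
\]
Choose them so that $H_i=\bN_G(M_i)$ contains $P$. In every case the generalised Fitting subgroup $L$ of $M_i/\bO_2(M_i)$ is quasisimple. The group $\bR(H_i)/\bO_2(M_i)$ centralises $L$, so it has $\bZ(L)$ as a central subgroup of index at most $2$ and is abelian. By (A), $D\cap P=D\cap\bO_2(H_i)$. So the non-trivial $2$-group $\langle D\cap P\rangle$ is normal in $\langle H_1,H_2\rangle=G$. This contradiction proves Theorem~\ref{thm:syl}.\qed

\section{Proof of Theorem~\ref{thm:4} for $\Gamma$ not $2$-arc-transitive}

\begin{hypothesis}\label{hyp}
Let $\Gamma$ be a connected $4$-valent graph, and let $G\le\Aut(\Gamma)$ be vertex- and edge-transitive but not $2$-arc-transitive. Then $G_v$ is a $2$-group. Fix a \emph{pairing}, that is, a $G$-invariant partition of every neighbourhood into two pairs. If $G$ is not arc-transitive, we take the orbits of $G_v$ as the pairs at $v$. Let $P$ be the subgroup of $G_v$ preserving both pairs, and write $|P|=2^t$.
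\end{hypothesis}

The group $P$ has index at most $2$ in $G_v$ and is transitive on each pair. If $G_v\ne P$, then either $t=1$ and $G$ is arc-regular, or $t\ge2$ and $G_v^{\Gamma(v)}$ is dihedral of order $8$.

We use the standard generators of $P$, which go back to Tutte; see \cite{Dj,MN} and \cite[Section 2]{PS}. Call a walk \emph{straight} if it passes from one pair to the other at each inner vertex. Choose $a\in G$ so that the vertices $v_i=v^{a^i}$ form a straight walk. The stabiliser in $P$ of $(v_{-j},\ldots,v_0)$ has order $2^{t-j}$ for $0\le j\le t$. Let $x_0$ generate it for $j=t-1$, and put
\[
x_i=x_0^{a^i},\qquad P_n=\langle x_0,\ldots,x_{n-1}\rangle,\qquad E=\langle x_i:i\in\ZZ\rangle,\qquad G^+=E\langle a\rangle .
\]
Then $P=P_t$ and $|P_n|=2^n$ for $n\le t$. For $0\le i<t$, the stabiliser in $P$ of $(v_{i-t+1},\ldots,v_i)$ is $\langle x_i\rangle$. By connectivity $G^+$ is vertex- and edge-transitive, so $G=G_vG^+$ and $E\trianglelefteq G$.

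The $P$-orbit of $(v_{i-t+1},\ldots,v_i)$ consists of all $2^{t-1}$ straight walks through $v$ with the same number of steps on each side. If $P$ is abelian, then $x_i$ fixes all of them. Hence
\begin{equation}\label{eq:rev}
\text{if $P$ is abelian and $y\in G_v\setminus P$, then }x_i^y=x_{t-1-i}\text{ for }0\le i<t.
\end{equation}

When $E$ is non-abelian, let $e$ be the least positive integer with $[x_0,x_e]\neq1$, and put $c_i=[x_i,x_{i+e}]$. For $i\le j<i+e$, a \emph{word of type $(i,j)$} is a product of some of the commuting involutions $x_i,\ldots,x_j$, without repetition, in which $x_i$ and $x_j$ occur. Such a word $d$ satisfies
\begin{equation}\label{eq:word}
d^{x_{i+e}}=dc_i,\qquad d^{x_{j-e}}=dc_{j-e}^{-1}.
\end{equation}

\begin{lemma}\label{lem:sol}
Let $D$ be a class of involutions of $G$ with $|D\cap G_v|>|D|/4$. Suppose that $E$ is non-abelian, and that $D\cap P\ne\emptyset$ or $t\ge2$. Then $W=\langle c_0^G\rangle$ contains no word, $t\le e$, and $E'\cap P=1$.
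\end{lemma}

\begin{proof}
By Theorem~\ref{thm:syl}, $M=\langle D\rangle$ is soluble. Moreover $M\cap P\ne1$: if $t\ge2$ and $y\in D\cap(G_v\setminus P)$, then $y$ does not centralise $P$, as one sees in $G_v^{\Gamma(v)}$. So $x_j\in P_jM$ for some $j<t$. Then $a$ normalises $P_jM$, whence $E\le PM$. Thus $E$ is soluble, and so is $W$.

If $W$ contains a word, it contains words $d$ and $d'$ of types $(0,j)$ and $(e-j,e)$. The elements $x_1,\ldots,x_{e-1}$ are central in $P_{e+1}$, so $[d,d']=c_0$. Then $W=W'\neq1$, a contradiction. If $t>e$, then $P_e$ and $P_e^a$ have index $2$ in $P_{e+1}$, so $c_0$ lies in $P_e\cap P_e^a=\langle x_1,\ldots,x_{e-1}\rangle$ and is a word. Hence $t\le e$. Every non-identity element of $P$ is now a word, and so $W\cap P=1$.

Let $K$ be maximal among the normal subgroups of $G$ with $K\cap P=1$. If $EK/K$ were non-abelian, the previous paragraph would apply to the images of the $x_i$ in $G/K$. It would give a non-trivial normal subgroup of $G/K$ meeting $PK/K$ trivially, against maximality. So $E'\le K$.
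\end{proof}

\begin{lemma}\label{lem:S3}
Suppose that $E$ is non-abelian and that $D$ is a class of involutions with $|D\cap P|>|D|/4$. Then $E=\prod_{n\in\ZZ_e}S_n$ is the direct product of the groups $S_n=\langle x_n,x_{n+e}\rangle\cong\Sym(3)$, and $|D\cap P|/|D|=t/(3e)$.
\end{lemma}

\begin{proof}
The set $D$ is a union of $E$-classes of a common size $m$. By Lemma~\ref{lem:sol}, distinct elements of $P$ are not $E$-conjugate, so $m\le3$. Each $d\in D\cap P$ is a word of some type $(i,j)$ with $0\le i\le j<t$, so $m\ge2$ by \eqref{eq:word}.

Suppose $m=2$. Then $x_{i+e}$ interchanges the two elements of $d^E$. It lies in the abelian group $P^{a^e}$, so $d^E\cap P^{a^e}=\emptyset$. Thus $D\cap P$ and $D\cap P^{a^e}$ meet $2|D\cap P|$ different $E$-classes, and $|D|\ge4|D\cap P|$, a contradiction.

So $m=3$. Let $d\in D\cap P$ have type $(0,j)$. The three elements of $d^E$ either commute pairwise or generate $\Sym(3)$. In the first case $\bO_2(E)$ meets $P$, so $E=P\bO_2(E)$ as in the previous proof. Then $E$ is a $2$-group, against $m=3$. So $\langle d^E\rangle\cong\Sym(3)$, and by \eqref{eq:word} its subgroup of order $3$ is $\langle c_0\rangle=\langle c_{j-e}\rangle$. Now $x_j$ inverts $c_{j-e}$, and it centralises $c_0$ if $0<j<e$. Hence $j=0$.

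It follows that $D\cap P=\{x_0,\ldots,x_{t-1}\}$, and as $G=G_vG^+$ we get $D=\bigcup_nx_n^E$. Put $S_n=\langle x_n^E\rangle$, so that $S_n'=\langle c_n\rangle=S_{n+e}'$. For $0<n<e$, the element $x_n$ centralises $c_0$ and inverts $c_n$. So $S_n'=S_{n'}'$ if and only if $n\equiv n'\pmod e$. If $S_e\ne S_0$, then $S_0,\ldots,S_{2e-1}$ are distinct and $|D|\ge6e\ge6t$, a contradiction. Therefore $S_e=S_0$ and $|D|=3e$. The centreless normal subgroups $S_0,\ldots,S_{e-1}$ generate $E$ and intersect pairwise trivially, so their product is direct.
\end{proof}

\begin{lemma}\label{lem:id}
\begin{enumerate}
\item If $E$ is abelian, then $\Gamma\cong\C(r,s)$ with $1\le s<r$. The $E$-orbits are the levels, and $E$ acts by products of the $\tau_i$.
\item In the situation of Lemma~\ref{lem:S3}, either $\Gamma\cong\X(r,e,e-t)$, or $t=e=2$ and $\Gamma$ is $K_3\square K_3$ or its standard double cover.
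\end{enumerate}
In $\C(r,s)$ and $\X(r,e,e-t)$, the pairs are the in- and out-neighbourhoods. In the last two graphs they come from the rows and columns of $K_3\square K_3$.
\end{lemma}

\begin{proof}
Let $r=|G^+:E|$, and let $\Delta_n$ be the digraph on $P_n\backslash G^+$ with arcs $P_nh\to P_nah$. Suppose that $n\ge 1$, $|P_{n+1}|=2^{n+1}$ and $P_{n+1}\ne E$. Then $a$ does not normalise $P_{n+1}$, so the arc $\alpha=(P_{n+1}a^{-1},P_{n+1})$ has stabiliser $P_n$. The arc $\alpha^a$ follows $\alpha$, and all out-valencies are $2$. Hence $P_nh\mapsto\alpha^h$ identifies $\Delta_n$ with the line digraph of $\Delta_{n+1}$.

The $E$-orbits on $\V\Gamma$ are the sets $v_i^E$, and every edge joins $v_i^E$ to $v_{i+1}^E$ for some $i$. As $G^+/E$ is abelian, $G_v^+$ fixes each of these orbits. So if there are at least three, then $G^+_v=P$, there are $r$ orbits, and $\Delta_t$ is an orientation of $\Gamma$ inducing the pairing.

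(1) Suppose that $E$ has at most two orbits. Then $P^{a^2}=P$, and $P\cap P^a$ fixes every vertex. So $t=1$, $|E|\le4$ and $|\V\Gamma|\le4$, which is absurd. Now write $|E|=2^{n+1}$. Then $x_0,\ldots,x_n$ is a basis of $E$, and $n\ge t$. Since $P_naP_n=Ea$, we have $\Delta_n\cong\vC(r,1)$, with $E$ preserving each level. Thus $\Delta_t\cong\vC(r,s)$ with $s=n-t+1$, and $s<r$ because $P\ne1$.

(2) Here $e$ divides $r$, and $P_e$ is a self-normalising Sylow $2$-subgroup of $E$. A Sylow $2$-subgroup of $E$ amounts to a choice of one involution in each factor. So $P_eh\mapsto(Eh,P_e^h)$ identifies $\V\Delta_e$ with $\ZZ_r\times\ZZ_3^e$. For $h\in Ea^i$, the groups $P_e^h$ and $P_e^{ah}$ differ in the factor $S_i$ only. Thus, if $E$ has at least three orbits, $\Delta_e\cong\vX(r,e,0)$ and $\Delta_t\cong\vX(r,e,e-t)$.

Otherwise $a^2\in G_vE$, so some $y\in G_v$ maps each $S_n$ to $S_{n+2}$. We claim that $e\le2$. This is clear if $y\in P$, and it follows from $t>3e/4$ if $t=1$. In the remaining case $y$ maps $S_0,S_1$ to $S_{t-1},S_{t-2}$ by \eqref{eq:rev}, and again $e$ divides $2$. Hence $t=e\le 2$. If $e=1$, then $\Gamma$ has three vertices or is bipartite with parts of size $3$, which is impossible. If $e=2$, then $w\mapsto E_w$ is a covering of $K_3\square K_3$ that sends pairs into rows and columns and is bijective on each $E$-orbit. If there are two orbits, they form a bipartition. The result follows.
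\end{proof}

The next two lemmas deal with involutions that interchange the two pairs at a fixed vertex.

\begin{lemma}\label{lem:rev}
Suppose that $E$ is non-abelian, $t\ge2$, and $D$ is a class of involutions with $|D\cap G_v|>|D|/4$. Then some class $D^*$ of involutions satisfies $|D^*\cap P|/|D^*|\ge|D\cap G_v|/|D|$.
\end{lemma}

\begin{proof}
Put $D_v=D\cap G_v$. By Lemma~\ref{lem:sol} and \eqref{eq:rev}, every $y\in G_v\setminus P$ has $[x_0,y]=x_0x_{t-1}\notin E'$. So $E\cap G_v=P$. If $D$ meets $P$, then $D\subseteq E$ and we take $D^*=D$. Assume therefore that $D\cap P=\emptyset$.

We sort the elements $d\in D$ according to $x_0^d$. For $0\le n<t$, the elements of $D_v^{a^{-n}}$ send $x_0$ to $x_{t-1-2n}$. Those of $D_v^{x_ea^{1-t}}$ send $x_0$ to $x_{1-t}c_{1-t}$. These $t+1$ images are distinct, because $x_{i+e}$ commutes with $x_{i+1},\ldots,x_{i+2e-1}$ but with neither $x_i$ nor $x_ic_i$. So $|D|\ge(t+1)|D_v|$, and $t=2$. Hence $G_v$ is dihedral of order $8$, $D_v=\{y,y'\}$ with $yy'=x_0x_1$, and $|D|\le7$.

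The elements of $D_v^{x_{1-e}}$ send $x_0$ to $x_1c_{1-e}^{-1}$. This differs from $x_1$, and also from $x_{-1}$, which commutes with $x_{1-e}$. As $|D|<8$, it equals $x_{-1}c_{-1}$. So $x_1x_{-1}\in W$. Since $W$ contains no word, $e=2$, and the equality says that $\langle x_{-1},x_1\rangle\cong\Sym(3)$. Let $J$ be the set of involutions of this group, and put $c=c_{-1}$.

The three conjugates of $y$ under $\langle c\rangle$ send $x_0$ to the three elements of $J$, and likewise for $y'$. The cosets $yE'$ and $y'E'$ are distinct, and all cosets of $E'$ meeting $D$ meet it in equally many elements. So $|D|=6$, and $D$ is the union of the two triples $D\cap yE'$ and $D\cap y'E'$. Thus $J=x_0^D$, and $J^y=J^{y'}=x_1^D=J^a$ is the set of involutions of $\langle x_0,x_2\rangle=\langle x_0,c^y\rangle$.

The elements $c,c^y\in E'$ have order $3$ and act on both triples, so $z=[c,c^y]$ centralises $D$. As $c=[x_{-1},yy']\in\langle D\rangle$, the element $z$ commutes with $c$, and $z^3=1$. But $y$ both inverts and centralises $z$, so $z=1$. Hence $c$ centralises $J^a$, and every element of $D$ interchanges $J$ and $J^a$. So $J\cup J^a$ is the orbit of $x_0$ under $\langle D\rangle$. It contains $x_0^a$ and is therefore invariant under $G=\langle x_0,y,a\rangle$. This class has at most six elements and contains $x_0$ and $x_1$, so it serves as $D^*$.
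\end{proof}

\begin{lemma}\label{lem:reg}
Suppose that $G=\Aut(\Gamma)$ is arc-regular and that $D$ is a class of involutions with $|D\cap G_v|>|D|/4$. Then $|D\cap G_v|=1$.
\end{lemma}

\begin{proof}
Otherwise $G_v$ is a Klein group generated by $D_v=D\cap G_v$. Let $h$ be the involution reversing an arc $(v,u)$, so that $G=\langle G_v,h\rangle$. No two vertices have the same neighbourhood, since their transposition would fix an arc. So $G_u\ne G_{u^p}$ for $1\ne p\in G_v$.

For involutions $p,q\in G_v$, write $p\sim q$ if $[p,q^h]=1$. This relation is symmetric. Each $p$ is related to at most one $q$, since $p$ does not centralise $G_u$. The group $G_u\cap G_{u^p}$ has order at most $2$ and is normalised by $p$, so $q^h$ fixes $u^p$ if and only if $p\sim q$. Hence an element of $D$ fixes at most two neighbours of $v$. Exactly $2n$ of them fix two, where $n$ is the number of elements of $D_v$ related to some involution. Counting fixed neighbours gives $4|D_v|\le|D\setminus D_v|+2n<3|D_v|+2n$, so $n\ge2$.

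Suppose that $p\in D_v$ and $p\sim q\ne p$. Then $q$ centralises $\langle p,p^h\rangle$, which is therefore normal in $G$. It contains $D$, hence $G_v$, hence $q^h$. So $q\sim q$, a contradiction.

Thus there are distinct $p,q\in D_v$ with $p\sim p$ and $q\sim q$. The dihedral groups $\langle p,q^h\rangle$ and $\langle q,p^h\rangle$ commute and are interchanged by $h$. They have order $2m$ with $m\ge3$, and $D$ consists of their $2m$ non-central involutions. The element $pq$ centralises neither group, so $D_v=\{p,q\}$ and $m=3$. Hence $G\cong\Sym(3)\wr\Sym(2)$ is presented on the involutions $p,q,h$ by $[p,q]=[p,p^h]=[q,q^h]=(pq^h)^3=1$. It has an automorphism fixing $h$ and interchanging $p$ and $q$. This induces a non-identity automorphism of $\Gamma$ fixing $(v,u)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:non2}
Let $\Gamma$ be a connected $4$-valent graph that is vertex- and edge-transitive but not $2$-arc-transitive, and let $g\ne1$ be an automorphism with $\fpr(g)>1/4$. Then $\Gamma\cong\C(r,s)$ with $\fpr(g)\le(r-s)/r$, or $\Gamma\cong\X(r,s,k)$ with $\fpr(g)\le(s-k)/(3s)$.
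\end{theorem}

\begin{proof}
Let $G=\Aut(\Gamma)$. Replacing $g$ by a power, we may assume that it is an involution in $G_v$. Put $D=g^G$. If $G$ is arc-regular, choose the pairing with $P=\langle g\rangle$; then $D\cap G_v\subseteq P$ by Lemma~\ref{lem:reg}. In all other cases $G_v=P$ or $t\ge2$.

If $E$ is non-abelian, then by Lemma~\ref{lem:rev} some class $D^*$ has $|D^*\cap P|/|D^*|\ge\fpr(g)$, and Lemmas~\ref{lem:S3} and~\ref{lem:id} apply. Note that $K_3\square K_3\cong\X(3,1,0)$, and that its standard double cover is $\X(6,1,0)$.

If $E$ is abelian, then $\Gamma\cong\C(r,s)$ with $s<r$. When $D$ meets $P$, the bound follows from \eqref{eq:PX}. Otherwise $g$ reverses the cyclic order of the levels, so it preserves at most two of them. For $s=1$ this gives $\fpr(g)\le2/r\le(r-1)/r$. For $s\ge2$, each vertex shares its out-neighbours with exactly one other vertex, and its in-neighbours with a different one. If $g$ fixes the vertex, it interchanges these two. So $g$ fixes at most half of any level, and $\fpr(g)\le1/r\le(r-s)/r$.
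\end{proof}

\section{Proof of Theorem~\ref{thm:3} for $\Gamma$ not arc-transitive}

As in \cite{PS}, we pass to valency $4$ by contracting a perfect matching.

\begin{theorem}\label{thm:nonAT}
Let $\Gamma$ be a connected $3$-valent graph that is vertex- but not arc-transitive, and let $g\ne1$ be an automorphism with $\fpr(g)>1/4$. Then $\Gamma$ is one of $\Lambda_9,\ldots,\Lambda_{12}$, or $\Spl(\C(r,s))$ with $\fpr(g)\le(r-s)/r$, or $\Spl(\X(r,s,k))$ with $\fpr(g)\le(s-k)/(3s)$.
\end{theorem}

\begin{proof}
In a prism or M\"obius ladder of order $2n$ that is not arc-transitive, a non-identity automorphism fixes at most two vertices, except that it may fix four in a prism with $n$ even. This gives $\Lambda_9$ and $\Lambda_{10}$ only. Assume that $\Gamma$ is of neither kind, and let $G=\Aut(\Gamma)$.

Each $G_w$ is a non-trivial $2$-group fixing exactly one neighbour $w'$ of $w$, and we may assume that $g$ is an involution. By \cite[Lemma 9 and Theorem 10]{PSV}, contracting the edges $\{w,w'\}$ gives a $4$-valent graph on which $G$ is faithful and arc-transitive. The edges at $w$ and those at $w'$ define a pairing, from which $\Gamma$ is recovered by splitting. So Hypothesis~\ref{hyp} holds for the contracted graph, with $P=G_w$ and $|g^G\cap P|/|g^G|=\fpr(g)$. Now apply Lemmas~\ref{lem:S3} and~\ref{lem:id} and \eqref{eq:PX}. The two small graphs of Lemma~\ref{lem:id}(2) split into $\Lambda_{11}$ and $\Lambda_{12}$.
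\end{proof}

\section{Graph-theoretical considerations}\label{sec:graph}

Let $\Gamma$ be a connected graph of girth at least $5$, and let $g$ be an automorphism of prime order. Let $F$ be the set of fixed vertices, $N$ the set of moved vertices with a fixed neighbour, and $Z$ the set of all other vertices. The set $N$ is counted in \cite{BGS,PS}; we need to go one layer further. For $w\in F$ put $j(w)=|\Gamma(w)\cap N|$, and for $z\in Z$ put $m(z)=|\Gamma(z)\cap N|$. The \emph{charge} of $w\in F$ is
\[
1+j(w)+\sum 1/m(z),
\]
the sum being over the $2$-arcs $(w,u,z)$ with $u\in N$ and $z\in Z$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Each vertex of $N$ has exactly one neighbour in $F$. If $\fpr(g)>1/4$, then the average charge is less than $4$.
\item If $u,u'\in N$ are adjacent, with fixed neighbours $w,w'$, then the images of $(w,u,u',w')$ under $\langle g\rangle$ are internally disjoint paths. So $N$ is independent if the girth is at least $7$.
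\item For $z\in Z$ there are $m(z)$ $4$-arcs from $z$ to $z^g$, with distinct first edges and distinct last edges. So $m(z)\le1$ if the girth is at least $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two fixed neighbours of $u\in N$ would form a $4$-cycle with $u$ and $u^g$. Hence the total charge is the number of vertices at distance at most $2$ from $F$. This gives (1), and (2) follows. For (3), take the walks $(z,u,w,u^g,z^g)$.
\end{proof}

\begin{lemma}\label{lem:ab}
Let $G\le\Aut(\Gamma)$ be arc-transitive, with an abelian normal subgroup $A$ having at most two orbits. Then $A$ is semiregular, and $\fpr(g)\le1/|[A,g]|$ for $g\in G$.
\end{lemma}

\begin{proof}
The group $A_v$ fixes $v^A$ pointwise, and so it fixes all vertices at distance $2$ from $v$. Having no $4$-cycles, $\Gamma$ then has $\Gamma(v)$ fixed pointwise by $A_v$. By connectivity $A_v=1$. In each $A$-orbit, $g$ fixes either no vertex or $|\bC_A(g)|$ vertices.
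\end{proof}

\section{The $2$-arc-transitive case}

We keep the notation of Section~\ref{sec:graph}. Let $G=\Aut(\Gamma)$ be $s$-arc-transitive with $s\ge1$ maximal, let $g\in G$ have prime order and $\fpr(g)>1/4$, and put $D=g^G$. In valency $3$ or $4$, the order of $g$ is $2$ or $3$. By Tutte's bound, the girth is at least $2s-2$.

\subsection{Valency $4$}
By Theorem~\ref{thm:non2} we may assume $s\ge2$. If the girth is at most $4$, then $\Gamma$ is $\Psi_1$, $\Psi_2$, $\Psi_3$, $K_{4,4}\cong\C(4,1)$ or the hypercube $Q_4\cong\C(4,2)$; see \cite{PW} and \cite[Section 4]{BGS}. So assume that the girth is at least $5$. By \cite{Po,We}, one of the following holds, where $u$ and $v$ are adjacent.
\begin{itemize}
\item $s=2$, and $G_v$ is $\Alt(4)$ or $\Sym(4)$.
\item $s=3$, and $G_v$ is $\Sym(4)\times\Sym(3)$, its subgroup of even permutations, or $\Alt(4)\times\Alt(3)$. The first factor gives the action on $\Gamma(v)$, and $G_u^{[1]}\cap G_v^{[1]}=1$.
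\item $s\in\{4,7\}$, $|G_v|=16\cdot3^{s-1}$, and $G_v/\bO_3(G_v)\cong\GL_2(3)$ acts on $\Gamma(v)$ as on the projective line. Moreover $G_u^{[1]}\cap G_v^{[1]}$ is a $3$-group.
\end{itemize}
If $N$ is independent, the charge of $w$ is at least $1+7j(w)/4$. An element of order $3$ fixes no $s$-arc. So its fixed vertices induce a forest, and the average of $j$ exceeds $2$. Hence
\begin{equation}\label{eq:ord3}
\text{if $g$ has order $3$, then some two vertices are joined by three $3$-arcs.}
\end{equation}

\medskip\noindent\textsc{Suppose $s\ge4$.}
If the girth is $6$, then every $4$-arc lies on a hexagon, so $\Gamma$ is the incidence graph of a projective plane and $\Gamma\cong\Psi_4$. Let the girth be at least $7$. Then $g$ is an involution, and $j$ takes values in $\{0,2,4\}$.

The neighbours of a vertex with $j=0$ have $j=2$, as $G_u^{[1]}\cap G_v^{[1]}$ is a $3$-group. Suppose that $u$ has two neighbours $v,w$ with $j=0$. The images of $G_v^{[1]}\cap G_w$ and $G_w^{[1]}\cap G_v$ in $G_u/\bO_3(G_u)$ consist of diagonal matrices. Since $|G_v^{[1]}|_2=2$, both are generated by the image of $g$. An element of $G_u$ interchanging $v$ and $w$ therefore centralises this image, which is thus scalar. Then $j(u)=0$, a contradiction. So vertices with $j=2$ are at least four times as numerous as those with $j=0$, and $|N|\ge8|F|/5$.

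If $m(z)\le3$ for all $z$, then $|\V\Gamma|\ge|F|+2|N|>4|F|$. So some $m(z)$ is $4$. By Lemma~\ref{lem:count}(3), the ends of every $4$-arc are joined by four $4$-arcs with distinct first and last edges. This rules out girth $7$ and gives $|\V\Gamma|=1+4+12+36+27=80$. Now $80\ge|F|+7|N|/4\ge19|F|/5$, and $|F|$ is even. So $|F|\le20$, a contradiction.

\medskip\noindent\textsc{Suppose $s=3$.}
Girth $5$ would make $\Gamma$ a Moore graph of valency $4$ and diameter $2$, and there is none. So the girth is at least $6$. Let $c$ be the number of $3$-arcs joining two vertices at distance $3$.

Assume $c\ge3$. A vertex at distance $i\ge3$ from $v$ then has at least three neighbours at distance $i-1$, and at most one other neighbour. By induction, $\Gamma$ is distance-transitive. By \cite{BK}, the distance-regular graphs of valency $4$ and girth $6$ with $c\ge3$ are $\Psi_4$ and the incidence graph of $\mathrm{AG}(2,4)$ with one parallel class removed. In the latter, $g$ induces a non-identity collineation of the plane. It fixes at most $4$ of the $16$ points, and by symmetry at most $4$ of the $16$ lines, a contradiction.

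So assume $c\le2$. By \eqref{eq:ord3}, $g$ is an involution. Write $K_w=G_w^{[1]}$. Let $\tau$ and $\upsilon$ stand for a transposition and a double transposition in $\Sym(4)$, and $\kappa$ for a transposition in $\Sym(3)$. At a fixed vertex, $g$ has one of the following types.
\[
\begin{array}{l|ccccc}
\text{type}&(1,\kappa)&(\tau,1)&(\tau,\kappa)&(\upsilon,1)&(\upsilon,\kappa)\\ \hline
\text{class size in }\Sym(4)\times\Sym(3)&3&6&18&3&9\\
\text{lower bound on the charge, }c=1&1&9/2&9/2&8&8\\
\text{lower bound on the charge, }c=2&1&3&4&5&7
\end{array}
\]
To justify the last row, let $u\in N$ be adjacent to $w\in F$. Three hexagons pass through $(u,w,u^g)$, and $\bO_3(K_w)$ permutes them regularly. So $g$ preserves all three if it centralises $\bO_3(K_w)$, and just one otherwise. In the latter case $u$ has at least two neighbours in $Z$, by Lemma~\ref{lem:count}(2).

The average charge is below $4$, so one of the first two types occurs. Hence $G_w=L_w\times K_w$, with $L_w\cong\Sym(4)$ and $K_w\cong\Sym(3)$. For $u\in\Gamma(w)$, the group $K_u$ centralises $K_w$, so it is the stabiliser of $u$ in $L_w$. In particular both of the first two types occur. The types that occur do so in proportion to their class sizes.

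\smallskip
\emph{The case $c=1$.} By the table, any further type would raise the average charge above $4$. So only the first two occur. Let $C=\bC_G(g)$, and consider the $2$-arcs $(w,u,z)$ with $w\in F$ and $u\in N$. Here $g$ is one of the three transpositions of $L_w$ moving $u$, and $K_u$ permutes these transitively. So $C$ is transitive on such $2$-arcs, and $m=m(z)$ is constant. The average charge is $(21+36/m)/9$, whence $m\in\{3,4\}$.

The group $C_z$ is transitive on $\Gamma(z)\cap N$. The subgroup $C\cap K_z$ fixes $w$, so it equals $K_z\cap K_w$ and has order $2$. It is self-normalising in $K_z$, so $C_z=(C\cap L_z)\times(C\cap K_z)$. The stabiliser of $u$ in $C\cap L_z$ is $C\cap K_u$, of order $2$. So $|C\cap L_z|=2m$.

If $m=4$, then $g$ centralises $\bO_2(L_z)$. Choose a transposition $\iota\in K_u$ such that $g\iota$ has order $3$, and let $\iota'$ be the transposition of $L_z$ disjoint from it. Then $\iota'$ is conjugate to $\iota$ under $\bO_2(L_z)$, and $\iota\iota'\in\bO_2(L_z)$. So $g\iota'$ has order $3$ and $\iota^g=g^\iota=g^{\iota'}=\iota'^g$, a contradiction.

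If $m=3$, then $C\cap L_z=K_{z'}$, where $z'\in Z$ is the fourth neighbour of $z$. As $|C\cap K_{z'}|\ne2$, the vertex $z'$ has no neighbour in $N$. There are $12|F|/9$ vertices $z$, and so at least $3|F|/9$ vertices $z'$. Thus $|\V\Gamma|\ge(33+3)|F|/9=4|F|$, a contradiction.

\smallskip
\emph{The case $c=2$.} By the table, the type $(\upsilon,\kappa)$ does not occur. For an edge $\{v,u\}$, choose Coxeter generators $\alpha,\beta,\gamma$ of $L_u$ and $\delta,\varepsilon,\zeta$ of $L_v$, with $K_v=\langle\alpha,\beta\rangle$ and $K_u=\langle\varepsilon,\zeta\rangle$. In this order the six involutions satisfy the Coxeter relations of $\Sym(7)$, except possibly $(\gamma\delta)^3=1$.

The $3$-arc $(u^\delta,v,u,v^\gamma)$ has stabiliser $\langle\alpha,\zeta\rangle$. As noted above, $\delta$ and $\gamma$ preserve the hexagon through it. They act on it as reflections at adjacent vertices, so $(\gamma\delta)^3\in\langle\alpha,\zeta\rangle$. An automorphism reversing the $3$-arc interchanges $\gamma$ with $\delta$ and $\alpha$ with $\zeta$. Hence $(\gamma\delta)^3\in\{1,\alpha\zeta\}$. In the second case $\delta^{\gamma\delta}=\alpha\gamma\zeta$ lies in $D$ and has type $(\upsilon,\kappa)$ at $u$, a contradiction. So $\langle G_v,G_u\rangle\cong\Sym(7)$, with $G_v$ and $G_u$ the stabilisers of two disjoint $3$-sets. Thus $\Gamma\cong\Psi_5$ if this group is vertex-transitive, and $\Gamma\cong\Psi_6$ otherwise.

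\medskip\noindent\textsc{Suppose $s=2$.}
Some fixed vertex has $j\le2$, so $G_v=\Sym(4)$ and $D$ contains its transpositions. Let $u_1,\ldots,u_4$ be the neighbours of $v$. An element fixing two of them fixes $v$.

Suppose that $D$ also contains the double transpositions. Then $|D|\le35$. Nine elements of $D$ fix $v$, and $24$ others fix some $u_i$. If there were more, one of them would fix a vertex at distance $2$ from $v$. Its centraliser in $G_v$ would permute at most four $2$-arcs, with stabilisers of order at most $2$. So it would have at least three $G_v$-conjugates, giving $|D|\ge36$. Hence $|D|=33$. The centraliser in $G_v$ of each of the $24$ elements is generated by a transposition. So a transposition commutes with $3+4$ elements of $D$, and a double transposition with $5$. This is impossible, as they are conjugate.

Therefore $|D|\le23$. The stabiliser of the edge $\{v,u_l\}$ is $\Sym(3)\times\langle h_l\rangle$ for an involution $h_l$. For $i\ne j$ put
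\[
\gamma_{ij}=(i\,j)^{h_j},\qquad\sigma_{ij}=\gamma_{ij}^{h_i}.
\]
The group $G_v$ acts on the subscripts of all these elements. The twelve elements $\gamma_{ij}\in G_{u_j}\setminus G_v$ are distinct. Thus $\{\gamma_{ij}:i,j\le3\}$ is the only regular orbit of $\Sym(3)$ on $D$, and $h_4$ acts on it as a permutation of order at most $2$ commuting with $\Sym(3)$. So one of the following rules holds whenever $\{i,j,k,l\}=\{1,2,3,4\}$:
\[
\text{(a) }\gamma_{ij}^{h_l}=\gamma_{ik},\qquad
\text{(b) }\gamma_{ij}^{h_l}=\gamma_{ij},\qquad
\text{(c) }\gamma_{ij}^{h_l}=\gamma_{ji},\qquad
\text{(d) }\gamma_{ij}^{h_l}=\gamma_{kj}.
\]
Put $\theta=\gamma_{12}^{h_4}=h_4h_2(1\,2)h_2h_4$. We conjugate by $\theta$ one factor at a time, and compare with the value that the rule gives for $\theta$.

(a) Conjugation by $\theta$ sends $(3\,4)\mapsto\gamma_{34}\mapsto\gamma_{31}\mapsto\gamma_{32}\mapsto(2\,3)\mapsto(2\,3)$. But $\theta=h_3(1\,3)h_3$ sends $(3\,4)\mapsto\gamma_{43}\mapsto\gamma_{41}\mapsto\gamma_{42}$, a contradiction.

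(b) Here $\theta=h_2(1\,2)h_2$. Conjugating $(1\,4)$ in both ways gives $\sigma_{24}^{h_4}=\gamma_{42}$, so $\sigma_{ij}=\sigma_{ji}$. Conjugating $(2\,4)$ gives $\sigma_{14}^{h_2h_4}=\gamma_{41}$, so $h_2$ centralises $\sigma_{14}$. The $\sigma_{ij}$ form an orbit of size at most $6$, so they differ from the $\gamma_{ij}$. As $\sigma_{23}^{h_2}=\gamma_{23}$, we get $\sigma_{14}\ne\sigma_{23}$, and the orbit has size exactly $6$. It is not contained in $G_v$, because $\sigma_{ij}^{h_i}\notin G_{u_i}$. So $|D|\ge24$, a contradiction.

(c) Since $\gamma_{ij}=h_jh_i(i\,j)$, every $h_l$ inverts every $h_ih_j$. So these products generate an abelian normal subgroup $A$ with at most two orbits. We have $h_1h_2\in[A,(1\,2)]$, so $h_1h_2$ has order at most $3$ by Lemma~\ref{lem:ab}. As there are no $4$-cycles, the order is $3$ and $A$ is intransitive. The sum-zero submodule of $\ZZ_3^4$ is irreducible for $\Sym(4)$, so $e_j-e_i\mapsto h_ih_j$ identifies it with $A$. Hence $\Gamma\cong\Psi_8$.

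(d) Here $\theta=h_2(2\,3)h_2$. Conjugating $(3\,4)$ gives $\sigma_{24}^{h_4}=\gamma_{42}$, and conjugating $(2\,4)$ gives $\sigma_{14}^{h_2h_4}=\gamma_{13}$. Hence $\sigma_{ij}=\sigma_{ji}=\sigma_{kl}$. So the transpositions, the $\gamma_{ij}$ and the $\sigma_{ij}$ form a conjugacy class of at most $21$ elements. This computation is valid in the abstract group $\tilde G$ generated by $\Sym(4)$ and an involution $h_4$ centralising $\Sym(3)$, subject to (d).

The analysis so far applies also to the group $G_0$ acting on $\Psi_7$, which has girth at least $5$ by the list above. As $\Psi_7$ has $28$ vertices, it falls under (d), and $\tilde G$ maps onto $G_0$. The class $\tilde D$ of $(1\,2)$ in $\tilde G$ therefore maps bijectively onto a class of size $21$. So $H=\langle\tilde D\rangle$ is transitive on $\tilde D$, and $H/\bZ(H)\cong\PSL_2(7)$. Thus $|H:H'|\le2$, and $H'$ is a perfect central extension of $\PSL_2(7)$. It contains $\Alt(4)$, so it is not $\SL_2(7)$. Since $|\tilde G:H|\le2$, we get $|\tilde G|\le672=|G_0|$. Finally $G$ is a quotient of $\tilde G$ of order at least $24\cdot17$. Hence $G\cong\tilde G\cong G_0$ and $\Gamma\cong\Psi_7$.

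This completes the proof of Theorem~\ref{thm:4}.\qed

\subsection{Valency $3$}
By Theorem~\ref{thm:nonAT} we may assume that $\Gamma$ is arc-transitive. Then $G$ is regular on $s$-arcs and $s\le5$ \cite{Tu}. We use three known facts on arc-transitive cubic graphs \cite{CN,FN,Mo}.
\begin{itemize}
\item Those of girth at most $5$ are $\Lambda_1,\ldots,\Lambda_4$ and the dodecahedron.
\item In girth $6$, every edge lies on exactly two hexagons, except in the Heawood, Pappus, Desargues and M\"obius--Kantor graphs.
\item The only one with $s\ge4$ and girth $7$ or $8$ is the Tutte--Coxeter graph.
\end{itemize}
A non-identity symmetry of the dodecahedron fixes at most $4$ of its $20$ vertices, so let the girth be at least $6$. If $g$ had order $3$, then $j=3$ everywhere and every charge would be at least $4$. So $g$ is an involution, $s\ge2$, and $F$ induces a forest with vertex degrees $1$ and $3$ and no $s$-arc.

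\medskip\noindent\textsc{Suppose the girth is $6$.}
In the M\"obius--Kantor graph $s=2$, so $|F|$ is even and $3|F|\le16$, giving $\fpr(g)\le1/4$. It remains to consider graphs in which each $2$-arc lies on one hexagon. Then $s=2$, and the hexagons are the faces of a map of type $\{6,3\}$ on whose flags $G$ is regular. So $G$ is a quotient of the symmetry group of the hexagonal tiling. The image $A$ of the translation subgroup has at most two orbits, and it is generated by two conjugates of an element of $[A,g]$. By Lemma~\ref{lem:ab} this element has order at most $3$. As $|\V\Gamma|\ge14$, we get $A\cong\ZZ_3^2$, and $\Gamma$ is the Pappus graph.

\medskip\noindent\textsc{Suppose the girth is at least $7$.}
If the girth is at least $9$, the charge is $1+3j$. The average of $j$ on a forest exceeds $1$, which contradicts Lemma~\ref{lem:count}. So the girth is $7$ or $8$, and either $\Gamma\cong\Lambda_8$ or $s\le3$. Assume the latter. The components of $F$ are then edges and stars $K_{1,3}$. An edge has total charge at least $2+4+8/3>8$. So there is a star, $s=3$, and $G_w\cong\Sym(3)\times\langle z_w\rangle$, where $G_w^{[1]}=\langle z_w\rangle$ has order $2$.

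Consider the $3$-arcs $(w',w,u,z)$ with $w',w\in F$ and $u\in N$. They are of two kinds: $g=z_{w'}$ if the component is a star, and $g=z_{w'}z_w$ if it is an edge. Hence $\bC_G(g)$ is regular on those of each kind. A star has total charge $10+12/m(z)$, so $m(z)=3$ for the first kind. Two of the three $3$-arcs ending at such a $z$ are of the same kind. The element of $\bC_G(g)$ taking one to the other cannot fix the third, so all three are of the same kind. By connectivity, all components are stars. The centres, the leaves, $N$ and $Z$ then have sizes in the ratio $1:3:6:4$, and only consecutive sets in this list are joined by edges.

Thus $\Gamma$ is bipartite, and one part consists of the centres and $N$. The elements $z_w$ for $w$ in this part form a set $J$ of seven involutions, closed under mutual conjugation. If $w\in N$, then $z_w$ and $g$ are distinct conjugate involutions in the stabiliser of a leaf, so they generate $\Sym(3)$. By transitivity, so do any two elements of $J$. The resulting triples make $J$ a Fano plane, on which $g$ acts with a single fixed point. But an involution of the Fano plane fixes three points. This contradiction completes the proof of Theorem~\ref{thm:3}.\qed

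\begin{proof}[Proof of Corollary~\ref{cor}]
If $\fpr(g)=1/3$, then $3$ divides $|\V\Gamma|$. Among the graphs found in this section, this leaves $\Psi_8$, $\Lambda_2$, $\Lambda_7$ and $\Lambda_8$. For the other graphs, Theorems~\ref{thm:non2} and~\ref{thm:nonAT} give $\Lambda_9,\ldots,\Lambda_{12}$, or the first family with $s\le2r/3$ and $3\mid r$, or the second family with $k=0$.
\end{proof}

\end{document}
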